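\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\di}{\diamondsuit}
\newcommand{\ra}{\rightsquigarrow}
\newcommand{\inte}{{\mathrm{int}}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Rearrangements induced by continuous contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smoothing rearrangement of functions on $\R^n$ sends each ball to a congruent ball, and the resulting map of centers is a contraction. We prove a converse: the final map of every continuous contraction of a subset of $\R^n$ is induced by a smoothing rearrangement. This rearrangement can be chosen to satisfy, along with the P\'olya-Szeg\H{o} inequality, the Riesz inequality for all radially decreasing kernels and its multiple-integral version for Gaussian kernels. It is built from incompressible limits of nonlinear porous medium equations. In every dimension $n\ge2$, some of these rearrangements cannot be weakly approximated by finite compositions of polarizations and Steiner, Schwarz, Solynin, and Brock rearrangements. As an application, Csik\'os's Kneser-Poulsen inequality for intersections of balls is extended from volumes to Dirichlet heat kernels and principal frequencies.
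\end{abstract}
\maketitle

\section{Introduction}

Steiner symmetrization slides the chords of a convex body along a fixed direction until their midpoints lie in a hyperplane. P\'olya and Szeg\H{o} \cite[Note~B]{PS} moved the chords gradually, and Rogers \cite{Rog} and Brock \cite{Bro1}, \cite{Bro2} carried this over to general sets by letting chords merge when they collide. Solynin's continuous symmetrization \cite{Sol} and polarization also act separately on each of a family of parallel lines. The standard rearrangements in higher dimensions, including the symmetric decreasing rearrangement, are limits of compositions of such one-dimensional operations; see \cite{BS}.

Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK1}, \cite{BGGK2}, \cite{BGGK3} studied rearrangements axiomatically. For them, a {\em rearrangement} is a monotonic and equimeasurable map $T$ on the class $\cV(\R^n)$ of nonnegative functions vanishing at infinity. It is determined by a map $\di_T$ of sets, and is {\em smoothing} if it reduces the modulus of continuity. (Sections~\ref{prelim} and~\ref{maps} contain the definitions.) In \cite{BGGK2} they proved the P\'olya-Szeg\H{o} inequality for all smoothing rearrangements, and asked whether these can all be approximated by members of some simple subclass. In \cite{BGGK3} they showed that compositions of polarizations do not suffice, since Brock's rearrangement is out of their reach. The main tool was the fact that for each smoothing rearrangement $T$ there is a contraction $\psi:\R^n\to\R^n$ with
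\begin{equation}\label{balls}
\di_T B(x,r)=B(\psi(x),r)
\end{equation}
for all $x\in\R^n$ and $r>0$.

This raises the inverse problem: which contractions occur in \eqref{balls}? The problem contains a well-known difficulty. If \eqref{balls} holds, monotonicity gives
\begin{equation}\label{KP}
\bigcup_i B(\psi(x_i),r_i)\subset\di_T\bigcup_i B(x_i,r_i)\quad\text{and}\quad
\di_T\bigcap_i B(x_i,r_i)\subset\bigcap_i B(\psi(x_i),r_i),
\end{equation}
essentially, so $\psi$ satisfies the Kneser-Poulsen inequalities for the volumes of unions and intersections of balls. Csik\'os \cite{Cs1}, \cite{Cs2} proved these inequalities for {\em continuous contractions}, that is, when the centers can be moved continuously to their new positions with no distance ever increasing. Bezdek and Connelly \cite{BC} deduced them for all contractions in the plane. They are open in general; see \cite{ABPR} for recent progress.

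Our main result, Theorem~\ref{main}, solves the inverse problem for continuous contractions. {\em If $(\psi_t)_{0\le t\le1}$ is a continuous contraction of any set $S\subset\R^n$, there is a smoothing rearrangement $T$ such that $\di_TB(x,r)=B(\psi_1(x),r)$ for all $x\in S$ and $r>0$.} Moreover, $T$ can be chosen so that
\begin{equation}\label{R1}
\iint f(x)g(y)J(\|x-y\|)\,dx\,dy\le\iint Tf(x)\,Tg(y)J(\|x-y\|)\,dx\,dy
\end{equation}
for all nonincreasing $J:(0,\infty)\to[0,\infty)$, and
\begin{equation}\label{R2}
\int_{\R^{nN}}W(x)\prod_{i=1}^Nf_i(x_i)\,dx\le\int_{\R^{nN}}W(x)\prod_{i=1}^NTf_i(x_i)\,dx
\end{equation}
for all $N\ge2$ and all weights
\begin{equation}\label{W}
W(x)=\exp\Big(-\frac12\sum_{i<l}\lambda_{il}\|x_i-x_l\|^2\Big),\qquad\lambda_{il}\ge0.
\end{equation}
Here $f,g,f_i\in\cV(\R^n)$ are arbitrary. Inequalities of these two types are among the chief products of the polarization method; see Baernstein and Taylor \cite{BT} and Burchard and Schmuckenschl\"ager \cite{BuS}.

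The idea of the construction is as follows. Suppose that the centers move with velocity $-m$, where $m$ is a monotone vector field. To move a general open set $\Omega$, we would like to solve
$$\dv m(x+\nabla u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
and use the divergence-free velocity $-m(x+\nabla u)$. If $\Omega=\inte B(c,r)$, then $u=(r^2-\|x-c\|^2)/2$ and $x+\nabla u=c$, so the ball moves rigidly with velocity $-m(c)$. On the line, with $m(x)=x$, this is Brock's rule. We never solve this free boundary problem. Instead, in Section~\ref{PME} we study
\begin{equation}\label{intropme}
\partial_t(u^\gamma)=\dv\big(u^\gamma\,m(x+\nabla u)\big),\qquad\gamma>0.
\end{equation}
The key fact is that this equation respects Minkowski addition of $(n+1)$-dimensional balls to the region under the graph of $\sqrt{2u}$. Section~\ref{Integral} finds functionals that increase along its solutions. In Section~\ref{Contractions} we let $\gamma\to0$ and assemble the resulting rearrangements.

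Several ingredients have precedents. Passing from porous medium equations to Hele-Shaw flows is classical; see Caffarelli and Friedman \cite{CF} and, for equations with drift, Alexander, Kim, and Yao \cite{AKY}. Comparison with parallel surfaces is a standard device for free boundary problems \cite{Kim}, and a decrease of perimeter under a related density constraint was proved in \cite{DMSV}. The use of squared radii and extra radial variables is modeled on \cite{BC}. The expansion in Lemma~\ref{weights} is that of the random walk representation of \cite{BFS}. Aishwarya and Li \cite{AL} compare Gaussian convolutions of a measure before and after a continuous contraction, by a volume-contracting transport that depends on the measure. The point here is to obtain one monotonic, measure-preserving map that acts on all sets.

Section~\ref{Approx} shows that the new rearrangements lie beyond the one-dimensional ones. By Theorem~\ref{notapprox}, there is one that cannot be weakly approximated by finite compositions of polarizations and Steiner, Schwarz, Solynin, and Brock rearrangements, in arbitrary directions. Thus the obstruction found in \cite{BGGK3} is not removed by adding Brock's rearrangements to the approximating class. Section~\ref{Inter} applies Theorem~\ref{main} to heat kernels and eigenvalues of intersections of balls.

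We do not determine all the contractions that occur in \eqref{balls}, and we obtain no new case of the Kneser-Poulsen conjecture for volumes. Some open problems are collected in Section~\ref{Questions}.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$. We write $o$ for the origin, $B(x,r)$ for the closed ball with center $x$ and radius $r>0$, and $B^n=B(o,1)$. The Lebesgue measure of $A$ is $|A|$, the set of its density points is $A^*$, and {\em essentially} means that null sets are ignored. The class of measurable sets of finite measure is $\cL^n$, and $\cV(\R^n)$ consists of the measurable $f\ge0$ with $\{f>t\}\in\cL^n$ for all $t>0$. We put $a_+=\max\{a,0\}$.

Let $\cF$ be the countable family of nonempty finite unions of balls with rational centers and radii. If $C$ is a compact subset of a nonempty open set $O$, there is an $A\in\cF$ with $C\subset\inte A\subset A\subset O$. Hence $\cF$ is dense in $\cL^n$ for the metric $|A\triangle A'|$.

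A {\em contraction} is a map with Lipschitz constant at most $1$. A {\em motion} of $S\subset\R^n$ is a family of maps $\psi_t:S\to\R^n$, $0\le t\le1$, such that $\psi_0(x)=x$ and $t\mapsto\psi_t(x)$ is continuous for each $x\in S$. It is a {\em continuous contraction} if $\|\psi_t(x)-\psi_t(y)\|$ is nonincreasing in $t$ for all $x,y\in S$.

A smooth field $m:\R^n\to\R^n$ is {\em admissible} if its derivatives of each positive order are bounded and $\langle Dm(x)\xi,\xi\rangle\ge c_0\|\xi\|^2$ for some $c_0>0$ and all $x,\xi$. The flow $\Phi^m_t$ of the equation $\dot c=-m(c)$ then consists of contractions for $t\ge0$. We often use the fact that if $\langle M\xi,\xi\rangle\ge0$ for all $\xi$, and $P\le P'$ are symmetric matrices, then $\tr(MP)\le\tr(MP')$.

We need one consequence of classical parabolic theory.

\begin{prop}\label{exist}
Let $\gamma>0$, and let $b(x,\xi)\in\R^n$ be smooth on $\R^n\times\R^n$ and periodic in $x$ with respect to a cubic lattice. Suppose that $D_\xi b$ is bounded, that its symmetric part is uniformly positive definite, and that $\|b\|+\|D_xb\|\le C(1+\|\xi\|)$. For each smooth, positive, periodic initial function, the equation
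\begin{equation}\label{pde}
u_t=\gamma^{-1}u\dv b(x,\nabla u)+\langle b(x,\nabla u),\nabla u\rangle
\end{equation}
has a unique smooth, positive, periodic solution on $\R^n\times[0,1]$. Ordered initial functions give ordered solutions.
\end{prop}

\begin{proof}
By considering spatial maxima and minima, we see that a solution takes values in a compact interval $I\subset(0,\infty)$ determined by the data. Replace the factor $u$ in \eqref{pde} by $a(u)$, where $a$ is smooth, positive, constant near $\pm\infty$, and equal to the identity near $I$. The equation can then be written as a uniformly parabolic equation with principal part in divergence form and lower-order term of quadratic growth in $\nabla u$. By \cite[Chapter~V, Theorem~8.1]{LSU}, its Cauchy problem has a unique bounded classical solution with bounded derivatives. This solution is periodic by uniqueness and smooth by Schauder theory. It stays in $I$, so it solves \eqref{pde}. The difference of two solutions satisfies a linear parabolic equation with bounded coefficients, which gives the last assertion.
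\end{proof}

Note that \eqref{pde} is equivalent to $\partial_t(u^\gamma)=\dv(u^\gamma b(x,\nabla u))$.

\section{Properties of maps}\label{maps}

A map $T:\cV(\R^n)\to\cV(\R^n)$ is a {\em rearrangement} if $|\{Tf>t\}|=|\{f>t\}|$ for all $t$, and if $f\le g$, essentially, implies $Tf\le Tg$, essentially. Its set map is $\di_TA=\{T1_A=1\}$. By \cite[Proposition~3.2]{BGGK3}, $\{Tf\ge t\}=\di_T\{f\ge t\}$, essentially, for $t>0$.

We consider the following properties of a map $\di:\cL^n\to\cL^n$.
\begin{enumerate}
\item[1.] ({\em Monotonic}) If $A\subset A'$, essentially, then $\di A\subset\di A'$, essentially.
\item[2.] ({\em Measure preserving}) $|\di A|=|A|$.
\item[3.] ({\em Smoothing}) If $d>0$ and $A+dB^n\subset A'$, then $\di A+h\subset\di A'$, essentially, whenever $\|h\|\le d$.
\item[4.] ({\em Riesz property}) Inequalities \eqref{R1} and \eqref{R2} hold for characteristic functions of sets in $\cL^n$, with $T1_A$ read as $1_{\di A}$.
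\end{enumerate}
Properties 1 and 2 imply that
\begin{equation}\label{L1}
|\di A\setminus\di A'|\le|\di(A\cup A')|-|\di A'|=|A\setminus A'|.
\end{equation}
Passing to density points in Property~3 gives $(\di A)^*+dB^n\subset(\di A')^*$. This inclusion, for bounded $A$ and $A'=A+dB^n$, is the definition of smoothing in \cite{BGGK2} and \cite{BGGK3}. In the presence of Properties 1 and 2, the two definitions agree, by \eqref{L1}. The inclusion also shows that Property~3 is preserved under composition. A rearrangement is called smoothing if its set map is.

Let $\cR$ be the class of maps with Properties 1--4. It is closed under composition and contains the isometries. By \eqref{L1} and monotone convergence, Property~4 need only be checked for sets in $\cF$ and, in \eqref{R1}, for $J$ continuous on $[0,\infty)$ with compact support.

\begin{prop}\label{basic}
Let $\di$ have Properties 1--3.

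\noindent{\rm(i)} There is a contraction $\psi_\di:\R^n\to\R^n$ such that $\di B(x,r)=B(\psi_\di(x),r)$, essentially, for all $x$ and $r$.

\noindent{\rm(ii)} There is a smoothing rearrangement $T$ with $\di_T=\di$. If $1\le p\le\infty$ and $f\in W^{1,p}(\R^n)\cap\cV(\R^n)$, then $Tf\in W^{1,p}(\R^n)$ and $\|\nabla Tf\|_p\le\|\nabla f\|_p$. If $\di\in\cR$, then \eqref{R1} and \eqref{R2} hold on $\cV(\R^n)$.
\end{prop}

\begin{proof}
Part (i) is \cite[Lemma~4.1]{BGGK2} combined with \cite[Lemmas~4.2 and~4.4]{BGGK3}. For (ii), let $Tf(x)=\sup\{t\in\Q,\ t>0: x\in\di\{f>t\}\}$, where $\sup\emptyset=0$. By \eqref{L1}, $\{Tf>t\}=\di\{f>t\}$, essentially, for $t>0$. So $T$ is a rearrangement with set map $\di$. The P\'olya-Szeg\H{o} inequality is \cite[Corollary~6.5]{BGGK2}. The last assertion follows from the layer cake formula.
\end{proof}

The next lemma produces set maps from approximate ones.

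\begin{lem}\label{compact}
For each $A\in\cF$ and all large $k\in\N$, let $E_k(A)\in\cL^n$ be given, and assume the following.

\noindent{\rm(a)} $|E_k(A)|\to|A|$, and $E_k(A)$ is essentially contained in a bounded set independent of $k$.

\noindent{\rm(b)} If $A,A'\in\cF$, $d>0$, and $A+dB^n\subset\inte A'$, then for all large $k$ and all $\|h\|\le d$ we have $E_k(A)+h\subset E_k(A')$, essentially.

Then there is a map $\di$ with Properties 1--3 such that, along a subsequence, $|E_k(A)\triangle\di A|\to0$ for all $A\in\cF$.
\end{lem}

\begin{proof}
Given $A\in\cF$ and $\ee>0$, choose $A'$ and $d$ as in (b) with $|A'\setminus A|<\ee$. For large $k$ and $\|h\|\le d$,
$$|(E_k(A)+h)\setminus E_k(A)|\le|E_k(A')|-|E_k(A)|<\ee.$$
By the Kolmogorov-Riesz criterion, the characteristic functions of the sets $E_k(A)$ are relatively compact in $L^1$. A diagonal argument gives limits $\di A$, $A\in\cF$. They satisfy $|\di A|=|A|$, and (b) holds with $\di$ in place of $E_k$.

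If $A_1,A_2,A'\in\cF$ and $A_1\cup A_2\subset\inte A'$, then $|\di A_1\setminus\di A_2|\le|A'|-|A_2|$. Taking the infimum over $A'$, we get $|\di A_1\setminus\di A_2|\le|A_1\setminus A_2|$. So $\di$ extends continuously to $\cL^n$, and the extension has Properties 1 and~2.

Now let $A+dB^n\subset A'$, let $0<d'<d$, and let $C\subset A$ be compact and nonempty. Since $C+d'B^n\subset\inte A'$, there are $A_1,A_2\in\cF$ with $C\subset A_1$, $A_1+d'B^n\subset\inte A_2$, and $A_2\subset A'$. Hence $\di C+h\subset\di A'$, essentially, for $\|h\|\le d'$. Letting $|A\setminus C|\to0$ and $d'\to d$, we obtain Property~3.
\end{proof}

\begin{cor}\label{closed}
If $\di_k\in\cR$ and $(\psi_{\di_k}(o))$ is bounded, then a subsequence of $(\psi_{\di_k})$ converges pointwise to $\psi_\di$ for some $\di\in\cR$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{compact} with $E_k=\di_k$. By \eqref{L1}, the convergence extends from $\cF$ to $\cL^n$, and in particular holds for all balls. Property~4 passes to the limit.
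\end{proof}

\section{A porous medium equation}\label{PME}

In this section and the next, we fix an admissible field $m$ and $k\in\N$, and put $\gamma=1/k$. All sets $A,A',A_i$ belong to $\cF$ and lie in $kB^n$.

We first localize \eqref{intropme}. Choose $\Lambda>0$ with $\|m(c)\|\le\Lambda(1+\|c\|)$ and $\tr Dm(c)\le\Lambda$ for all $c$. Put
$$\varrho(t)=(2k+1)e^{4\Lambda kt},\qquad R=\varrho(1),\qquad Q=[-5R,5R]^n.$$
Let $0\le\chi\le1$ be smooth, equal to $1$ on $3RB^n$, and equal to $0$ outside $4RB^n$. Define
$$b(x,\xi)=\chi(x)m(x+\xi)+(1-\chi(x))\xi$$
for $x\in Q$, and extend $b$ periodically in $x$. Proposition~\ref{exist} applies to $b$.

The initial function attached to $A$ is
$$v_A(x)=\tfrac12\sup\{(r^2-\|x-c\|^2)_+: B(c,r)\subset A\}.$$
It is Lipschitz, and positive exactly on $\inte A$. The graph of $\sqrt{2v_A}$ is the upper boundary of the union of the balls in $\R^{n+1}$ whose equatorial balls lie in $A$. From this description, $v_{B(c,r)}(x)=(r^2-\|x-c\|^2)_+/2$. It also shows that if $A+dB^n\subset A'$, $v_A(x)>0$, and $\|s\|\le d$, then
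\begin{equation}\label{off0}
\sqrt{2v_A(x)}+\sqrt{d^2-\|s\|^2}\le\sqrt{2v_{A'}(x+s)}.
\end{equation}

For $j\in\N$, let $\ee_j=4^{-j}$, and let $u_j^A$ solve \eqref{pde} with a smooth periodic initial function that lies between $v_A+\ee_j$ and $v_A+2\ee_j$ on $Q$. The initial functions decrease with $j$, and hence so do the solutions. Define
$$u^A(x)=\lim_{j\to\infty}u^A_j(x,1)\quad\text{for }x\in Q,\qquad u^A(x)=0\quad\text{for }x\notin Q.$$

For a smooth function $z(x,t)$, put $c=x+z\nabla z$ and
$$\cP z=z_t-\frac1{2\gamma}\tr\Big(Dm(c)\big(z(I+\nabla z\otimes\nabla z)+z^2D^2z\big)\Big)-\langle m(c),\nabla z\rangle.$$
Where $\|x\|<3R$ and $u=z^2/2$, the left side of \eqref{pde} minus the right side equals $z\cP z$.

An {\em upper support} of a function $Z$ at a point is a smooth function that equals $Z$ there and is at least $Z$ nearby. A continuous $Z:Q\times[0,1]\to\R$ is a {\em barrier} if it is negative for $\|x\|\ge R$ and there is a $C_0>0$ such that the following hold.
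\begin{enumerate}
\item[(B1)] At each point where $Z\ge0$, it has an upper support $Y$ with $D^2(Y^2/2)\le C_0I$ at that point.
\item[(B2)] At each point where $Z>0$, it has an upper support $Y$ with $\cP Y\ge0$ at that point.
\end{enumerate}

\begin{lem}\label{barrier}
Let $Z$ be a barrier with $v_A\le Z_+^2(\cdot,0)/2$ on $Q$. There is a $K$, independent of $j$, such that
$$u_j^A\le Z_+^2/2+3\ee_je^{Kt}\quad\text{on }Q\times[0,1].$$
\end{lem}

\begin{proof}
Put $u=u_j^A$, $\delta(t)=3\ee_je^{Kt}$, and $w=u-\delta$, and extend $Z_+$ periodically. At $t=0$ we have $w<Z_+^2/2$. Suppose that equality first occurs at $(x_0,t_0)$. Let $\varphi=0$ if $Z(x_0,t_0)<0$, and otherwise let $\varphi=Y^2/2$ with $Y$ as in (B1). At $(x_0,t_0)$ we then have
\begin{equation}\label{touch}
w=\varphi,\qquad\nabla w=\nabla\varphi,\qquad D^2w\le D^2\varphi,\qquad w_t\ge\varphi_t.
\end{equation}
Hence $\dv b(x,\nabla u)$ is at most $(\dv_xb)(x_0,o)$ in the first case, and at most $\Lambda(1+C_0)$ in the second. So it is at most a constant $C_1$ independent of $j$ and $K$. If $K>C_1/\gamma$, then \eqref{pde} gives
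\begin{equation}\label{strict}
w_t<\gamma^{-1}w\dv b(x,\nabla w)+\langle b(x,\nabla w),\nabla w\rangle
\end{equation}
at $(x_0,t_0)$. If $Z(x_0,t_0)\le0$, then by \eqref{touch} the right side is zero and $w_t\ge0$, a contradiction. If $Z(x_0,t_0)>0$, then \eqref{touch} also holds for $\varphi=Y^2/2$ with $Y$ as in (B2). Now \eqref{strict} gives $Y\cP Y<0$, again a contradiction.
\end{proof}

Part (iii) of the next lemma says that \eqref{off0} is preserved by the evolution. It is the source of the smoothing property.

\begin{lem}\label{props}
\noindent{\rm(i)} There is a $C$, independent of $j$, such that $u_j^A(x,t)\le C\ee_j$ for $x\in Q$, $\|x\|\ge R$, and $0\le t\le 1$.

\noindent{\rm(ii)} $\int(u^A)^\gamma\,dx=\int v_A^\gamma\,dx$.

\noindent{\rm(iii)} If $d>0$, $A+dB^n\subset A'$, $u^A(x)>0$, and $\|s\|\le d$, then
$$\sqrt{2u^A(x)}+\sqrt{d^2-\|s\|^2}\le\sqrt{2u^{A'}(x+s)}.$$

\noindent{\rm(iv)} If $A=B(c,r)$, then $u^A=v_{B(\Phi_1^m(c),r)}$ almost everywhere.
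\end{lem}

\begin{proof}
(i) Let $Z=\varrho(t)-\sqrt{1+\|x\|^2}$. Where $Z\ge0$, we have $Z\le\varrho$, $\|\nabla Z\|\le1$, $D^2Z\le0$, and $\|x+Z\nabla Z\|\le2\varrho$. So (B1) holds with $Y=Z$, and
$$\cP Z\ge4\Lambda k\varrho-\Lambda k\varrho-\Lambda(1+2\varrho)\ge0.$$
Also, $Z(\cdot,0)\ge k\ge\sqrt{2v_A}$ on $kB^n$. Lemma~\ref{barrier} gives (i).

(ii) The integral of $(u_j^A)^\gamma$ over $Q$ is constant in time. Let $j\to\infty$.

(iii) Note that $d\le k\le R$. By (i), we may fix $i$ so large that $\zeta=(2u_i^{A'})^{1/2}$ is less than $d$ for $x\in Q$ with $\|x\|\ge R$. Define
$$Z(x,t)=\min_{\|s\|\le d}\Big(\zeta(x+s,t)-\sqrt{d^2-\|s\|^2}\Big).$$
We claim that $Z$ is a barrier. Taking $s=o$ shows that $Z<0$ for $\|x\|\ge R$. Let $z=Z(x_0,t_0)\ge0$. Since $\zeta$ is Lipschitz, the minimum is attained at some $s_0$ with $\|s_0\|<d$. Put
$$h=\sqrt{d^2-\|s_0\|^2},\qquad y_0=x_0+s_0,\qquad\zeta_0=\zeta(y_0,t_0)=z+h,\qquad q=\nabla\zeta(y_0,t_0).$$
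Minimality gives $s_0=-hq$. The upper support $\zeta(x+s_0,t)-h$ satisfies (B1), with a constant depending only on $\zeta$.

If $z>0$, let $s(x)=s_0+(h/z)(x-x_0)$, and consider the upper support
$$Y(x,t)=\zeta(x+s(x),t)-\sqrt{d^2-\|s(x)\|^2}.$$
At $s_0$, the function $-\sqrt{d^2-\|s\|^2}$ has gradient $-q$ and Hessian $g/h$, where $g=I+q\otimes q$. Therefore, at $(x_0,t_0)$,
$$Y_t=\zeta_t,\qquad\nabla Y=\frac{\zeta_0}zq-\frac hzq=q,\qquad z^2D^2Y=\zeta_0^2D^2\zeta+hg,$$
where the derivatives of $\zeta$ are taken at $(y_0,t_0)$. It follows that
$$x_0+z\nabla Y=y_0+\zeta_0q\quad\text{and}\quad zg+z^2D^2Y=\zeta_0g+\zeta_0^2D^2\zeta.$$
Hence $\cP Y(x_0,t_0)=\cP\zeta(y_0,t_0)$, which is zero because $\|y_0\|\le2R$. This proves (B2) and the claim.

By \eqref{off0}, $v_A\le Z_+^2(\cdot,0)/2$. Lemma~\ref{barrier} with $j\to\infty$ yields $u^A\le Z_+^2(\cdot,1)/2$. This is (iii) with $u_i^{A'}(\cdot,1)$ in place of $u^{A'}$, and we let $i\to\infty$.

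(iv) Let $c(t)=\Phi_t^m(c)$ and $p(x,t)=(r^2-\|x-c(t)\|^2)/2$. Since $1+\|c(t)\|\le(1+k)e^\Lambda$, we have $B(c(t),r)\subset RB^n$. Let $u=u_j^A$ and $\eta>0$. The function $u+\eta t-p$ is positive on $Q$ at $t=0$. At a first zero, we would have $p>0$, $x+\nabla u=c(t)$, and $I+D^2u\ge0$. Then \eqref{pde} gives $u_t\ge\langle m(c(t)),c(t)-x\rangle=p_t$, whereas $u_t+\eta\le p_t$. So there is no zero, and $u^A\ge p_+(\cdot,1)$. By (ii), equality holds almost everywhere.
\end{proof}

\section{Integral inequalities}\label{Integral}

Let $W$ be as in \eqref{W}, and put $\lambda_{li}=\lambda_{il}$ and $\lambda_{ii}=0$. Let $L$ be the symmetric $N\times N$ matrix with off-diagonal entries $-\lambda_{il}$ and zero row sums, so that
$$\nabla_{x_l}W=-W\sum_qL_{lq}x_q.$$
For fixed $\gamma$, the product $\prod_iu_i^\gamma$ has to be corrected in order to obtain a monotone functional. The following lemma provides the correction. In it, $u_1,\dots,u_N$ are real variables and $\partial_i=\partial/\partial u_i$.

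\begin{lem}\label{weights}
There are functions $F$ and $H_{il}$, $1\le i,l\le N$, on $[0,\infty)^N$, each equal to $\prod_qu_q^\gamma$ times an entire function, with the following properties on $(0,\infty)^N$.

\noindent{\rm(i)} $u_i\partial_iF=\gamma H_{ii}$.

\noindent{\rm(ii)} $(HL)_{il}=\delta_{il}\partial_iF-\partial_lH_{il}$, where $H=(H_{il})$.

\noindent{\rm(iii)} For $i\ne l$, the functions $\omega_{il}=\partial_lH_{il}$ satisfy $\omega_{il}=\omega_{li}\ge0$.

\noindent{\rm(iv)} If $N=2$ and $\lambda=\lambda_{12}$, then for some $c_\gamma>0$ depending only on $\gamma$,
$$\omega_{12}=c_\gamma(u_1u_2)^\gamma\int_0^\pi\lambda e^{-\lambda(u_1+u_2-2\sqrt{u_1u_2}\cos\theta)}\sin^{2\gamma}\theta\,d\theta.$$

\noindent{\rm(v)} For fixed $L$, we have $F=(1+O(\gamma))\prod_qu_q^\gamma$ as $\gamma\to0$, uniformly on bounded sets.
\end{lem}

\begin{proof}
Let $g(w)=\sum_ag_aw^a$ be holomorphic near the origin of $\mathbb C^N$, where $a$ runs over multi-indices. The series
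\begin{equation}\label{series}
\sum_ag_a\prod_q\frac{u_q^{\gamma+a_q}}{\Gamma(\gamma+a_q+1)}
\end{equation}
is $\prod_qu_q^\gamma$ times an entire function of exponential type. For large $s_1,\dots,s_N$, its Laplace transform is $g(1/s_1,\dots,1/s_N)\prod_qs_q^{-\gamma-1}$. With $\Sigma=\diag(s_1,\dots,s_N)$, we can therefore define $F$ and $H$ by their transforms
\begin{align*}
\widehat F&=\frac{\det(L+\Sigma)^{-\gamma}}{\prod_qs_q}=\frac{\det(I+L\Sigma^{-1})^{-\gamma}}{\prod_qs_q^{\gamma+1}},\\
\widehat H&=\widehat F\,\Sigma(L+\Sigma)^{-1}=\widehat F\,(I+L\Sigma^{-1})^{-1}.
\end{align*}
These functions vanish when some $u_q=0$, so $\partial_l$ corresponds to multiplication by $s_l$. The transform of $u_i\partial_iF$ is
$$-\frac{\partial}{\partial s_i}(s_i\widehat F)=\gamma s_i\widehat F\,\big((L+\Sigma)^{-1}\big)_{ii}=\gamma\widehat H_{ii}.$$
This proves (i), and (ii) follows from $\widehat H(L+\Sigma)=\widehat F\Sigma$.

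For $i\ne l$,
\begin{equation}\label{omega}
\widehat\omega_{il}=\det(L+\Sigma)^{-\gamma}\big((L+\Sigma)^{-1}\big)_{il}\prod_{q\ne i,l}s_q^{-1},
\end{equation}
which is symmetric in $i$ and $l$. Put $\sigma_q=(s_q+L_{qq})^{-1}$, $V=\diag(\sigma_1,\dots,\sigma_N)$, and $P=(\lambda_{il})$. Then
$$\det(L+\Sigma)^{-\gamma}=\exp\Big(\gamma\sum_{\nu\ge1}\frac{\tr(VP)^\nu}\nu\Big)\prod_q\sigma_q^\gamma,\qquad(L+\Sigma)^{-1}=\sum_{\nu\ge0}(VP)^\nu V.$$
Both expansions in the variables $\sigma_q$ have nonnegative coefficients. For $\alpha>0$, $\sigma_q^\alpha$ is the transform of $e^{-L_{qq}u_q}u_q^{\alpha-1}/\Gamma(\alpha)$, and $s_q^{-1}$ is the transform of $1$. So \eqref{omega} is the transform of a nonnegative function, proving (iii).

If $N=2$, then $\widehat\omega_{12}=\lambda(\sigma_1\sigma_2)^{\gamma+1}(1-\lambda^2\sigma_1\sigma_2)^{-\gamma-1}$. Expanding and inverting, we get
$$\omega_{12}=\frac{\lambda e^{-\lambda(u_1+u_2)}(u_1u_2)^\gamma}{\Gamma(\gamma+1)}\sum_{a\ge0}\frac{(\lambda^2u_1u_2)^a}{a!\,\Gamma(\gamma+a+1)}.$$
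Now (iv) is Poisson's integral for the modified Bessel function $I_\gamma$.

Finally, the function $g$ that defines $F$ is $1+O(\gamma)$ on a polydisc independent of $\gamma$. Cauchy's estimates and \eqref{series} give (v).
\end{proof}

\begin{lem}\label{monot}
Let $G(x,u)=W(x)F(u)$. Alternatively, let $N=2$ and $G=\sum_\nu a_\nu W_\nu F_\nu$, a finite sum in which $W_\nu$ and $F_\nu$ correspond to $\lambda_{12}=\lambda_\nu\ge0$, the $a_\nu$ are real, and $J_0(\tau)=\sum_\nu a_\nu e^{-\lambda_\nu\tau}$ is nonincreasing on $[0,\infty)$. In both cases,
$$\int G\big(x,v_{A_1}(x_1),\dots,v_{A_N}(x_N)\big)\,dx\le\int G\big(x,u^{A_1}(x_1),\dots,u^{A_N}(x_N)\big)\,dx.$$
\end{lem}

\begin{proof}
Fix $j$ and write
$$u_i=u_j^{A_i}(x_i,t),\qquad c_i=x_i+\nabla u_i,\qquad m_i=m(c_i).$$
Evaluate $F$, $H$, and $\omega$ at $(u_1,\dots,u_N)$, and suppose that all $\|x_i\|<3R$. By \eqref{pde} and Lemma~\ref{weights}(i),
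$$\partial_t(WF)=W\sum_i\big(\partial_iF\,\langle m_i,\nabla u_i\rangle+H_{ii}\dv m_i\big).$$
Since $m_i$ depends on no space variable other than $x_i$,
$$\sum_{i,l}\dv_{x_l}(WH_{il}m_i)=W\sum_iH_{ii}\dv m_i+W\sum_{i,l}\big\langle m_i,\partial_lH_{il}\nabla u_l-(HL)_{il}x_l\big\rangle.$$
By Lemma~\ref{weights}(ii), the difference of these expressions is $W\sum_{i,l}(HL)_{il}\langle m_i,c_l\rangle$. The matrix $HL$ has zero row sums and off-diagonal entries $-\omega_{il}$. Therefore
\begin{equation}\label{ident}
\partial_t(WF)-\sum_{i,l}\dv_{x_l}(WH_{il}m_i)=W\sum_{i<l}\omega_{il}\langle m(c_i)-m(c_l),c_i-c_l\rangle\ge0.
\end{equation}
In the second case, we add the identities \eqref{ident} with coefficients $a_\nu$. By Lemma~\ref{weights}(iv), the coefficient of $\langle m(c_1)-m(c_2),c_1-c_2\rangle$ is then
$$-c_\gamma(u_1u_2)^\gamma\int_0^\pi J_0'\Big(\tfrac12\|x_1-x_2\|^2+u_1+u_2-2\sqrt{u_1u_2}\cos\theta\Big)\sin^{2\gamma}\theta\,d\theta,$$
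which is again nonnegative.

It remains to integrate. Constants $C$ below do not depend on $j$, and the $u_i$ are bounded independently of $j$. Since $\langle b(x,\xi),\xi\rangle\ge C^{-1}\|\xi\|^2-C$, the identity
$$\frac{d}{dt}\int_Q\frac{\gamma}{1+\gamma}u_i^{1+\gamma}\,dx_i=-\int_Qu_i^\gamma\langle b(x_i,\nabla u_i),\nabla u_i\rangle\,dx_i$$
gives
\begin{equation}\label{energy}
\int_0^1\!\!\int_Qu_i^\gamma\|\nabla u_i\|^2\,dx_i\,dt\le C.
\end{equation}
Let $\vartheta\ge0$ be smooth, equal to $1$ on $RB^n$, and supported in $2RB^n$, and put $\Theta(x)=\prod_i\vartheta(x_i)$. Multiply \eqref{ident}, or the sum of such identities, by $\Theta$ and integrate in $x$ and $t$. Integration by parts produces error terms with integrands $WH_{il}\langle m_i,\nabla_{x_l}\Theta\rangle$. Where $\nabla_{x_l}\Theta\ne o$, Lemma~\ref{props}(i) gives $u_l\le C\ee_j$, so
$$|H_{il}|\,\|m_i\|\le C\ee_j^{\gamma/2}u_i^{\gamma/2}(1+\|\nabla u_i\|).$$
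By \eqref{energy}, the error terms tend to zero as $j\to\infty$. The limits $v_{A_i}$ and $u^{A_i}$ vanish outside $RB^n$, and $G=0$ when some $u_i=0$. The lemma follows by bounded convergence.
\end{proof}

\section{Rearrangements associated with contractions}\label{Contractions}

We first treat flows.

\begin{thm}\label{flow}
For each admissible field $m$ and each $t>0$, there is a $\di\in\cR$ with $\psi_\di=\Phi_t^m$.
\end{thm}

\begin{proof}
Replacing $m$ by $tm$, we may assume that $t=1$. We now let $k$ vary, with $\gamma=1/k$, and write $u^{A,k}$ for the function $u^A$ of Section~\ref{PME}. For $A\in\cF$ and large $k$, put $E_k(A)=\{u^{A,k}>0\}$. We verify the hypotheses of Lemma~\ref{compact}.

If $A+dB^n\subset\inte A'$, then $A+d_1B^n\subset A'$ for some $d_1>d$. So (b) follows from Lemma~\ref{props}(iii).

Choose $r\in\N$ with $A+B^n\subset rB^n$. By Lemma~\ref{props}(iii) and (iv), for $k\ge r$ we have
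\begin{equation}\label{upper}
u^{A,k}\le u^{rB^n,k}=v_{B(\Phi_1^m(o),r)}\le r^2/2
\end{equation}
almost everywhere. Thus the sets $E_k(A)$ are essentially contained in a fixed ball. By Lemma~\ref{props}(ii),
\begin{equation}\label{mass}
(r^2/2)^\gamma|E_k(A)|\ge\int(u^{A,k})^\gamma\,dx=\int v_A^\gamma\,dx\to|A|.
\end{equation}
On the other hand, if $A+dB^n\subset A'\in\cF$, then $u^{A',k}\ge d^2/2$ on $E_k(A)$, so
$$(d^2/2)^\gamma|E_k(A)|\le\int v_{A'}^\gamma\,dx\to|A'|.$$
Since $|A'|$ can be arbitrarily close to $|A|$, we conclude that $|E_k(A)|\to|A|$. This proves (a).

Let $\di$ be the map from Lemma~\ref{compact}. By Lemma~\ref{props}(iv), $\psi_\di=\Phi_1^m$ at rational points, and hence everywhere. By \eqref{upper} and \eqref{mass}, along the chosen subsequence,
$$(u^{A,k})^\gamma\to1_{\di A}\quad\text{and}\quad v_A^\gamma\to1_A\qquad\text{in }L^1(\R^n).$$
Let $k\to\infty$ in Lemma~\ref{monot}, using Lemma~\ref{weights}(v) and \eqref{upper}. For sets in $\cF$, we obtain \eqref{R2}. We also obtain \eqref{R1} for the kernels $J_0(\|x-y\|^2/2)$ with $J_0$ as in Lemma~\ref{monot}.

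If $J$ is continuous, nonincreasing, and compactly supported in $[0,\infty)$, then $y\mapsto J(\sqrt{-2\log y})$ extends to a continuous nondecreasing function on $[0,1]$. Its Bernstein polynomials are nondecreasing and converge to it uniformly. Substituting $y=e^{-\tau}$, we see that $J(\|x-y\|)$ is a uniform limit of kernels of the above form. Hence $\di$ has Property~4.
\end{proof}

To pass from flows to arbitrary continuous contractions, we consider {\em configurations} $X=(x_1,\dots,x_N)\in(\R^n)^N$. Write $X\ra Y$ if there is a $\di\in\cR$ with $\psi_\di(x_i)=y_i$ for all $i$. This relation is transitive and holds for congruent configurations. By Corollary~\ref{closed}, it is closed under limits in $X$ and $Y$. Call a continuous path $X(t)$, $0\le t\le1$, {\em contracting} if all the distances $\|x_i(t)-x_l(t)\|$ are nonincreasing.

\begin{lem}\label{smooth}
If $X(t)$ is a contracting path of class $C^1$ and its points are distinct at all times, then $X(0)\ra X(1)$.
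\end{lem}

\begin{proof}
Fix $t<1$ and put $x_i=x_i(t)$ and $w_i=-\dot x_i(t)$. We claim that for each $\eta>0$ there is an admissible $m$ with $\|m(x_i)-w_i\|\le\eta$ for all $i$. We use Minty's device \cite{Min}. For $\eta'>0$, the vectors $w_i'=w_i+\eta'x_i$ satisfy $\langle w_i'-w_l',x_i-x_l\rangle>0$ for $i\ne l$. So for small $\tau>0$, the map $x_i\mapsto x_i-\tau w_i'$ is a contraction. By Kirszbraun's theorem, it extends to a contraction $g$ of $\R^n$. The field $(x-g(x))/\tau$ is Lipschitz and monotone, and takes the value $w_i'$ at $x_i$. Mollifying it and adding $\eta'x$ proves the claim, if $\eta'$ and the mollification radius are small.

Let $e(t)$ be the distance from $X(t)$ to the closed set $\{Y:X(0)\ra Y\}$ in the norm $\max_i\|x_i\|$. By Theorem~\ref{flow}, this set is mapped into itself by the contraction $\Phi_h^m$, for each $h>0$. Hence
$$e(t+h)\le e(t)+\max_i\|\Phi_h^m(x_i(t))-x_i(t+h)\|\le e(t)+\eta h+o(h).$$
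Thus $e$ is continuous with nonpositive upper right derivative. Since $e(0)=0$, we get $e(1)=0$.
\end{proof}

A continuous contracting path need not be rectifiable. However, its quadratic variation modulo isometries can be made small. Let
$$\beta(X,Y)=\min_g\sum_i\|x_i-gy_i\|^2,$$
where $g$ runs over the isometries of $\R^n$. Note that $\sqrt\beta$ satisfies the triangle inequality.

\begin{lem}\label{QV}
For each contracting path and each $\ee>0$, there are $0=t_0<\dots<t_M=1$ with $\sum_q\beta(X(t_{q-1}),X(t_q))<\ee$.
\end{lem}

\begin{proof}
Regard configurations as $n\times N$ matrices, and write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. Let $G=X^TX$ and $G'=Y^TY$. By polar decomposition, $XY^T$ and $G^{1/2}G'^{1/2}$ have the same nonzero singular values. Minimizing over orthogonal maps only, we find that
\begin{equation}\label{PSt}
\beta(X,Y)\le\tr G+\tr G'-2\|XY^T\|_1\le\|G^{1/2}-G'^{1/2}\|_2^2\le\|G-G'\|_1.
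\end{equation}
The last step is the Powers-St\o rmer inequality \cite[Lemma~4.1]{PoS}.

Translate the path so that $x_1(t)=o$. The entries of $G(t)=X(t)^TX(t)$ are then linear combinations of squared distances. After reparametrizing by the strictly increasing function $t-\sum_{i<l}\|x_i(t)-x_l(t)\|^2$, we may assume that $G$ is Lipschitz on $[0,1]$. So $\beta(X(t),X(t+h))\le Ch$.

Suppose that $G$ is differentiable at $t\in(0,1)$, and let $P$ be the orthogonal projection onto the range of $X^T=X(t)^T$. For $\xi\in\ker P$, the nonnegative function $\langle G(\cdot)\xi,\xi\rangle$ vanishes at $t$. Hence $(I-P)\dot G(I-P)=0$. Choose $V$ with $X^TV=P\dot G(I-P/2)$. Then $\dot G=X^TV+V^TX$, so
$$G(t+h)=(X+hV)^T(X+hV)+o(h).$$
By \eqref{PSt}, $\beta(X(t),X(t+h))\le2h^2\|V\|_2^2+o(h)=o(h)$. Dominated convergence now gives
$$\frac1h\int_0^{1-h}\beta(X(t),X(t+h))\,dt\to0\quad\text{as }h\to0.$$
The left side is the average over $s\in[0,h)$ of the sums along the progressions $s,s+h,s+2h,\dots$ in $[0,1]$. The two end intervals contribute $O(h)$, and the lemma follows.
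\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $(\psi_t)$ be a continuous contraction of a set $S\subset\R^n$. There is a smoothing rearrangement $T:\cV(\R^n)\to\cV(\R^n)$ that satisfies \eqref{R1} and \eqref{R2} and is such that
$$\di_TB(x,r)=B(\psi_1(x),r),$$
essentially, for all $x\in S$ and $r>0$.
\end{thm}

\begin{proof}
We show that $X(0)\ra X(1)$ for every contracting path. Suppose first that all distances in $X(1)$ are at least $\delta>0$.

Let $X=X(s)$ and $Y=X(s')$, where $s<s'$, and assume that $\beta=\beta(X,Y)\le\delta^2/8$. Choose an isometry $g$ attaining $\beta$. For $i\ne l$, put $a=x_i-x_l$ and $v=gy_i-gy_l-a$. Then
$$\|v\|^2\le2\beta\le\delta^2/4\quad\text{and}\quad2\langle a,v\rangle+\|v\|^2\le0.$$
For $0\le t\le1$, it follows that $\|a+tv\|\ge\delta/2$ and
$$\frac d{dt}\|a+tv\|^2\le\|v\|^2\le2\beta.$$
Hence, with $\theta=4\beta/\delta^2$ and any $\tau>0$, the smooth path $\tau e^{-\theta t}((1-t)X+t\,gY)$ is contracting. By Lemma~\ref{smooth}, $\tau X\ra\tau e^{-\theta}Y$. Applying this along the partition from Lemma~\ref{QV}, we get $X(0)\ra e^{-\theta'}X(1)$ for some $0\le\theta'\le4\ee/\delta^2$. Letting $\ee\to0$ gives $X(0)\ra X(1)$.

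In general, points that meet stay together, so new coincidences occur at only finitely many times. Let $s<s'$ be consecutive members of the set formed by these times, $0$, and $1$. Discarding repeated points, we obtain $X(s)\ra X(t)$ for $s<t<s'$, and hence $X(s)\ra X(s')$. Therefore $X(0)\ra X(1)$.

Thus for each finite subset of $S$, there is a map in $\cR$ whose contraction agrees with $\psi_1$ on that subset. Exhaust a countable dense subset of $S$ by finite sets and apply Corollary~\ref{closed}. This gives a $\di\in\cR$ with $\psi_\di=\psi_1$ on $S$. Proposition~\ref{basic} completes the proof.
\end{proof}

\begin{cor}\label{char}
\noindent{\rm(i)} A motion $(\psi_t)$ of $S\subset\R^n$ is a continuous contraction if and only if, whenever $s<t$, there is a smoothing rearrangement that takes $B(\psi_s(x),r)$ to $B(\psi_t(x),r)$ for all $x\in S$ and $r>0$.

\noindent{\rm(ii)} Let $\psi:\R^n\to\R^n$ satisfy $\|\psi(x)-\psi(y)\|^2\le\langle\psi(x)-\psi(y),x-y\rangle$ for all $x,y$. Then $\psi=\psi_\di$ for some $\di\in\cR$. In particular, this holds for the nearest point map of any nonempty closed convex set.
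\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{main} to $\psi_s(S)$ in one direction, and Proposition~\ref{basic}(i) in the other. In (ii), the hypothesis makes $\psi_t(x)=(1-t)x+t\psi(x)$ a continuous contraction.
\end{proof}

The nearest point maps of hyperplanes, subspaces, and half-spaces are the contractions of Steiner, Schwarz, and Solynin rearrangements, respectively. Corollary~\ref{char}(ii) gives an analogue for every closed convex set.

\section{Approximation of rearrangements}\label{Approx}

A {\em ridge contraction} is a map
$$x\mapsto x+\big(\varphi(\langle x,e\rangle)-\langle x,e\rangle\big)e,$$
where $e$ is a unit vector and $\varphi:\R\to\R$ is a contraction. Let $\cW$ be the class of rearrangements that satisfy \eqref{balls} with $\psi$ a finite composition of ridge contractions. This class is closed under composition and contains the Schwarz rearrangements. By \cite[Lemma~4.2(ii)]{BGGK3}, it also contains each rearrangement whose set map sends balls to balls and respects the cylinders orthogonal to some hyperplane. These include all polarizations, reflections, and Steiner, Solynin, and Brock rearrangements; see \cite[Example~4.5]{BGGK3}.

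\begin{lem}\label{dart}
There is a contracting path from a configuration $X$ to a configuration $X'$ of distinct points such that $X'$ is not a limit of images of $X$ under finite compositions of ridge contractions.
\end{lem}

\begin{proof}
For $0<a\le1$, consider the nonconvex quadrilateral with consecutive vertices
$$(-a,0),\qquad(0,\sqrt{9-a^2}),\qquad(a,0),\qquad(0,\sqrt{4-a^2}).$$
Its sides have constant lengths, and both diagonals decrease strictly as $a$ decreases. Let $X_a$ consist of the points $(p,w)\in\R^2\times\R^{n-2}$, where $p$ is a vertex and $w$ is the origin or a standard basis vector of $\R^{n-2}$. The four points with a given $w$ form a {\em layer}. Call a pair of points a {\em bar} if their planar parts are equal or adjacent. Decreasing $a$ gives a contracting path along which the bars keep their lengths. Put $X=X_1$.

For each unit vector $e=(e',e'')\in\R^2\times\R^{n-2}$, the bars of $X$ not orthogonal to $e$ form a connected graph on all the points. Indeed, suppose that $e'\ne o$. No two sides are parallel, so at most one is orthogonal to $e'$, and each layer is connected. Two layers $w,w'$ are joined by a bar with equal planar parts if $\langle e'',w-w'\rangle\ne0$, and otherwise by a bar over a side not orthogonal to $e'$. If $e'=o$, then $\langle e'',w\rangle$ is not constant, and the bars between two layers with different values connect their eight points.

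Distances determine a configuration up to isometry. So by compactness there is a $c>0$ with the following property. If the squared distances in $Y$ differ from those in $X$ by less than $c^2$, and $e$ is a unit vector, then the bars with $|\langle y_i-y_l,e\rangle|\ge c$ form a connected graph. Call such a $Y$ {\em close}, and fix $a<1$ such that $X'=X_a$ is close.

Suppose that a ridge contraction takes $Y$ to $Y'$, where both are close and neither has a distance larger than the corresponding one in $X$. Put $s_i=\langle y_i,e\rangle$, and let $[s,s+D]$ be the convex hull of these numbers. Then $c\le D\le\operatorname{diam}X$. Replacing $\varphi$ by $-\varphi$ does not affect distances, so we may assume that $\varphi(s+D)\ge\varphi(s)$. The function $g(t)=t-\varphi(t)$ is nondecreasing, and $\alpha=g(s+D)-g(s)\in[0,D]$. The loss of squared distance of a pair is
$$\ell_{il}=|g(s_i)-g(s_l)|\,\big(2|s_i-s_l|-|g(s_i)-g(s_l)|\big)<c^2.$$
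For an extreme pair this gives $\alpha D<c^2$, so $\alpha<c$. Consequently, $\ell_{il}\ge c|g(s_i)-g(s_l)|$ whenever $|s_i-s_l|\ge c$. By connectedness, the projections of the bars with $|s_i-s_l|\ge c$ cover $[s,s+D]$. Hence every pair satisfies
\begin{equation}\label{loss}
\ell_{il}\le2D\alpha\le\frac{2\operatorname{diam}X}{c}\sum_{\text{bars }\{i',l'\}}\ell_{i'l'}.
\end{equation}

If a finite composition of ridge contractions takes $X$ sufficiently near to $X'$, all the intermediate configurations are close, because distances only decrease. Adding \eqref{loss} over the steps, we see that the total loss of each pair is at most a fixed multiple of the total loss of the bars. In the limit the latter is zero, while the diagonals have positive loss. This is a contradiction.
\end{proof}

\begin{thm}\label{notapprox}
There are a smoothing rearrangement $T$, satisfying \eqref{R1} and \eqref{R2}, and a bounded $f\in\cV(\R^n)$ with compact support, such that for $1\le p<\infty$,
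$$\inf_{T'\in\cW}\|T'f-Tf\|_p>0.$$
\end{thm}

\begin{proof}
Take $X$ and $X'$ from Lemma~\ref{dart}, and $T$ from Theorem~\ref{main}. Choose $0<r_1<\dots<r_N$ so small that the balls $B_i'=B(x_i',r_i)$ are disjoint. Then the balls $B_i=B(x_i,r_i)$ are also disjoint. By \eqref{KP} and equality of measures, $\di_T(B_1\cup\dots\cup B_i)=B_1'\cup\dots\cup B_i'$, essentially. So if $f=\sum_i(N+1-i)1_{B_i}$, then $Tf=\sum_i(N+1-i)1_{B_i'}$.

Suppose that $T_k\in\cW$, with contractions $\psi^{(k)}$, and that $\|T_kf-Tf\|_p\to0$. We have $T_kf\ge N+1-i$ almost everywhere on $B(\psi^{(k)}(x_i),r_i)$, while $Tf\le N-i$ outside $B_1'\cup\dots\cup B_i'$. Therefore
$$\big|B(\psi^{(k)}(x_i),r_i)\setminus(B_1'\cup\dots\cup B_i')\big|\to0.$$
The only ball of radius $r_i$ in this union is $B_i'$. Hence $\psi^{(k)}(x_i)\to x_i'$ for each $i$, contradicting Lemma~\ref{dart}.
\end{proof}

\section{Intersections of balls}\label{Inter}

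Theorem~\ref{main} and \eqref{KP} give another proof of Csik\'os's volume inequalities, but the rearrangement carries more information than volume. For a bounded convex open set $\Omega$, let $k_\Omega(t,x,y)$ be its Dirichlet heat kernel, and let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be its Dirichlet eigenvalues. For $1<p<\infty$, let $\mu_p(\Omega)$ be the first Dirichlet eigenvalue of the $p$-Laplacian. It is the infimum of $\|\nabla f\|_p^p/\|f\|_p^p$ over the nonzero, nonnegative $f\in W^{1,p}(\R^n)$ that vanish almost everywhere outside $\Omega$.

\begin{cor}\label{heat}
Let $(x_1,\dots,x_N)$ be joined to $(y_1,\dots,y_N)$ by a contracting path, and let $r_1,\dots,r_N>0$. Suppose that $\Omega=\bigcap_i\inte B(x_i,r_i)$ is nonempty, and put $\Omega'=\bigcap_i\inte B(y_i,r_i)$.

\noindent{\rm(i)} There is a contraction $\psi:\R^n\to\R^n$ with $\psi(x_i)=y_i$ for all $i$, such that
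$$k_\Omega(t,x,y)\le k_{\Omega'}(t,\psi(x),\psi(y))\quad\text{for all }x,y\in\Omega\text{ and }t>0.$$

\noindent{\rm(ii)} $\sum_qe^{-t\lambda_q(\Omega)}\le\sum_qe^{-t\lambda_q(\Omega')}$ for all $t>0$.

\noindent{\rm(iii)} $\mu_p(\Omega')\le\mu_p(\Omega)$ for $1<p<\infty$.
\end{cor}

\begin{proof}
Let $T$ be given by Theorem~\ref{main}, and let $\psi=\psi_{\di_T}$. Then $\psi(\Omega)\subset\Omega'$, and $\di_T\Omega\subset\Omega'$, essentially, by \eqref{KP}. Part (iii) follows from Proposition~\ref{basic}(ii), since $\|Tf\|_p=\|f\|_p$.

For (i) and (ii), we follow Luttinger's method \cite{Lut}. Let $g_t$ be the heat kernel of $\R^n$. For $z_0=x$ and $z_M=y$ in $\Omega$, we have the standard product formula
$$k_\Omega(t,x,y)=\lim_{M\to\infty}\int_{\Omega^{M-1}}\prod_{q=1}^Mg_{t/M}(z_q-z_{q-1})\,dz_1\cdots dz_{M-1},$$
in which each integral is at most $g_t(x-y)$. The same formula holds for $\Omega'$. Integrate $z_0$ over $B(x,r)$ and $z_M$ over $B(y,r)$, and apply \eqref{R2} before taking the limit. Letting $r\to0$ gives (i). Integrating instead over $z_0=z_M\in\Omega$ gives (ii).
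\end{proof}

\section{Questions}\label{Questions}

\begin{prob}
{\em Is every contraction of $\R^2$ induced by a smoothing rearrangement? By \eqref{KP}, a positive answer would strengthen the theorem of Bezdek and Connelly \cite{BC}. Polarizations show that the continuity hypothesis in Theorem~\ref{main} is not necessary.}
\end{prob}

\begin{prob}
{\em Is the map constructed in Theorem~\ref{flow} independent of the subsequence? If so, do the maps obtained for different times $t$ form a semigroup?}
\end{prob}

\begin{prob}
{\em Does \eqref{R2} hold for the rearrangements constructed here when $W(x)=\prod_{i<l}J_{il}(\|x_i-x_l\|)$, with arbitrary nonnegative nonincreasing functions $J_{il}$?}
\end{prob}

\end{document}
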